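\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of moment convergence for directed polymers\\ on the critical diamond lattice with bond disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Directed polymers on a diamond lattice with equal branching and segmenting numbers have a critical window of high temperatures. Clark proved that, in this window and for bond disorder, all centered moments of the normalized partition function converge. I give a short, self-contained proof of his theorem, including the recursion for the limiting moments and their Gaussian asymptotics. The variance converges because its recursion is $1$-Lipschitz in the reciprocal variable. The higher moments are handled through cumulants, which stay in a box whose sides are powers of the final variance. One further contraction estimate gives convergence in law.
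\end{abstract}

\section{Introduction}

A \textit{directed polymer in a random environment} is a random path whose law is tilted by the independent random weights that it collects. When any fixed amount of disorder eventually dominates the path, one can try to obtain a nontrivial limit by raising the temperature as the system grows. Such limits were found by Alberts, Khanin, and Quastel~\cite{AKQ} in dimension $1+1$, and by Caravenna, Sun, and Zygouras~\cite{CSZ} in the marginal dimension $1+2$, where the temperature must be tuned to a narrow critical window.

On \textit{diamond hierarchical lattices} the partition function obeys an exact distributional recursion~\cite{Cook,LM}. These lattices have a branching number $b$ and a segmenting number $s$, and $b=s$ is the marginal case. Alberts, Clark, and Koci\'c~\cite{ACK} obtained the high-temperature limit for $b<s$. For $b=s$ and bond disorder, Alberts and Clark~\cite{AC} found a nested sequence of critical points for the variance. Clark~\cite{Clark1} then identified the critical window and proved that all moments converge in it. He later proved convergence in law by a perturbative form of Stein's method~\cite{Clark2}; see~\cite{Clark3,CL} for the continuum model and for site disorder. These later papers build on the moment analysis of~\cite{Clark1}, and I know of no other proof of it.

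In this article I give a much shorter proof of the main theorem of~\cite{Clark1}. It uses only calculus and the basic properties of cumulants, and it relies on no result from the papers above.

\subsection{The model, the critical window, and main results}

\noindent\textbf{(a). The graphs and the partition function}\vspace{.2cm}\\
Fix $b=s\in\{2,3,\ldots\}$. The graph $D_0$ is one bond joining two roots, and $D_n$ arises from $D_{n-1}$ when every bond is replaced by $b$ parallel branches of $b$ bonds each. Let $\Gamma_n$ be the set of directed paths on $D_n$ from the first root to the second. The bonds $a$ carry independent copies $\omega_a$ of a variable $\omega$ with mean zero, variance one, and $\E[e^{\beta\omega}]<\infty$ for small $\beta>0$. The normalized partition function is
$$ W_n(\beta)\,:=\,\frac{1}{|\Gamma_n|}\sum_{p\in\Gamma_n}\prod_{a\in p}\frac{e^{\beta\omega_a}}{\E[e^{\beta\omega}]}\,. $$

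\noindent\textbf{(b). The recursion}\vspace{.2cm}\\
For a random variable $U$ with independent copies $U_{i,j}$, put
$$ TU\,:=\,\frac1b\sum_{i=1}^b\prod_{j=1}^b U_{i,j}\,. $$
I regard $T$ as a map on laws, and powers of maps denote iterates. Since $D_{n+1}$ consists of $b^2$ copies of $D_n$ arranged as in $D_1$, the law of $W_n(\beta)$ is that of $T^nW_0(\beta)$. If $U$ has mean one, then so does $TU$, and
$$ \Var(TU)\,=\,M\big(\Var(U)\big)\,,\qquad\text{where}\qquad M(x)\,:=\,\frac{(1+x)^b-1}{b}\,. $$

\noindent\textbf{(c). The critical window}\vspace{.2cm}\\
Set $\kappa:=\sqrt{2/(b-1)}$ and $\eta:=\frac{b+1}{3(b-1)}$. For $r\in\R$, let $\beta_{n,r}>0$ be any sequence tending to zero for which $x_n:=\Var\big(W_0(\beta_{n,r})\big)$ satisfies
\begin{equation}\label{Window}
x_n\,=\,\kappa^2\Big(\frac1n+\frac{\eta\log n}{n^2}+\frac{r}{n^2}\Big)+o\Big(\frac1{n^2}\Big)\,.
\end{equation}
Appendix~\ref{AppBeta} gives $\beta_{n,r}$ explicitly. The following lemma settles the variance.

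\begin{lemma}\label{LemVar}
There is a function $R:\R\to(0,\infty)$ such that $M^n(x_n)\to R(r)$ for every sequence of the form~\eqref{Window}. It satisfies $R(r+1)=M(R(r))$ and
\begin{equation}\label{RAsym}
R(r)\,=\,\frac{\kappa^2}{|r|}+\frac{\kappa^2\eta\log|r|}{r^2}+O\Big(\frac{\log^2|r|}{|r|^3}\Big)\qquad\text{as } r\to-\infty\,.
\end{equation}
\end{lemma}

\noindent\textbf{(d). Two theorems}\vspace{.2cm}\\
The main result is Theorem~1.3 of~\cite{Clark1}, with the two corrections explained below. Numbered references to~\cite{Clark1} are to the arXiv version of September 2017.

\begin{theorem}[Convergence of moments]\label{ThmMain}
For every $m\ge2$ and $r\in\R$, the limit
$$ R^{(m)}(r)\,:=\,\lim_{n\to\infty}\E\Big[\big(W_n(\beta_{n,r})-1\big)^m\Big] $$
exists in $(0,\infty)$ and depends only on $b$, $m$, and $r$. The limits have the following properties.
\begin{enumerate}[(I).]
\item $R^{(2)}(r+1)=M\big(R^{(2)}(r)\big)$ for all $r\in\R$.
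\item There is a polynomial $P_m$ with nonnegative coefficients and degree $b\cdot\min(b,\lfloor m/2\rfloor)$ such that, for all $r\in\R$,
$$ R^{(m)}(r+1)\,=\,P_m\big(R^{(2)}(r),\ldots,R^{(m)}(r)\big)\,. $$
\item As $r\to-\infty$,
$$ R^{(m)}(r)\,=\,\begin{cases}\displaystyle \kappa^m\frac{m!}{2^{m/2}(m/2)!}\,|r|^{-\frac m2}\Big(1+\frac{m\eta\log|r|}{2|r|}\Big)+O\big(|r|^{-\frac m2-1}\big) & m\text{ even,}\\[3mm] O\big(|r|^{-\frac{m+1}{2}}\big) & m\text{ odd.}\end{cases} $$
\end{enumerate}
\end{theorem}

\begin{remark}\label{RemCorr}
The statement printed in~\cite{Clark1} is inaccurate in two places.
\begin{enumerate}[(i).]
\item The window~\eqref{Window} is equation~(1.9) of~\cite{Clark1}, and the proof there is based on it. The explicit formula~(1.8) offered there for $\beta_{n,r}$ does not produce this window, and it makes the variance diverge. The formula was corrected in~\cite{Clark2}; see Appendix~\ref{AppBeta}.
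\item For even $m$, property (III) appears in~\cite{Clark1} with the same error term but without the logarithmic term. By~\eqref{RAsym}, that term cannot be dropped even for $m=2$. The restatement in~\cite[Theorem 2.4]{Clark2} keeps only the leading order. I keep the original error term and supply the missing one.
\end{enumerate}
\end{remark}

The next result was conjectured in~\cite{Clark1} and first proved in~\cite{Clark2}. It is not needed for Theorem~\ref{ThmMain}, and I include it because it follows quickly from the same scheme.

\begin{theorem}[Convergence in law]\label{ThmLaw}
For each $r\in\R$, the variables $W_n(\beta_{n,r})$ converge in law to a variable $\mathbf W_r$ with mean one and centered moments $R^{(m)}(r)$. Moreover, $\mathbf W_{r+1}$ has the law of $T\mathbf W_r$, and $\sqrt{-r}\,(\mathbf W_r-1)$ converges in law to $\mathcal N(0,\kappa^2)$ as $r\to-\infty$.
\end{theorem}

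\subsection{Further discussion}

I take two ideas from the earlier work. One is to study the variance through its reciprocal~\cite{AC,Clark1}. The other is that moments of order $m\geq3$ are contracted at the rate $b^{2-m}$ while the variance is small~\cite[Lemma 3.2]{Clark1}. The savings come from three further observations.
\begin{itemize}
\item In the reciprocal variable, $M$ is $1$-Lipschitz on the whole half-line. Errors therefore never grow, and Lemma~\ref{LemVar} follows from one telescoping sum. In~\cite[Section 2]{Clark1} the proof needs estimates on the inverse iterates of $M$ and their derivatives, a stopping index, and the inversion of a function defined by a series.
\item If the $j$th cumulant is given weight $j-1$, then every term in the recursion for the $m$th cumulant has weight at least $m-1$. The resulting bounds contain the Gaussian asymptotics (III), so these need no induction of their own.
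\item The whole trajectory can be measured against its \emph{final} variance. This scale does not shrink with $n$, so the initial cumulants are negligible, and one invariant box gives both compactness and the sharp bounds. This replaces the appendix of~\cite{Clark1} and the derivative estimates in its Lemma~3.2.
\end{itemize}
The auxiliary results of~\cite{Clark1} on the derivatives of $R^{(m)}$ are not part of its main theorem, and I neither use nor reprove them.

The tools themselves are classical. Lemma~\ref{LemVar} constructs the inverse of a Fatou coordinate at a parabolic fixed point~\cite[\S10]{Milnor}. The formula for the cumulants of a product is a special case of that of Leonov and Shiryaev~\cite{LS}, and I include its proof. The proof of Theorem~\ref{ThmLaw} is Lindeberg's replacement argument in Zolotarev's metric, as used in the contraction method~\cite{RR,NR}.

\subsection{The rest of this article}

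Section~\ref{SecVar} proves Lemma~\ref{LemVar}, and Section~\ref{SecMom} proves Theorem~\ref{ThmMain}. Section~\ref{SecLaw} deduces Theorem~\ref{ThmLaw}.

\section{Variance analysis}\label{SecVar}

\begin{proof}[Proof of Lemma~\ref{LemVar}]
Define $\phi:(0,\infty)\to(0,\infty)$ by $\phi(u):=\kappa^2/M(\kappa^2/u)$. The inequality of arithmetic and geometric means gives
$$ \frac{M(x)}{x}\,=\,\frac1b\sum_{j=0}^{b-1}(1+x)^j\,\ge\,(1+x)^{\frac{b-1}{2}}\,=\,\sqrt{M'(x)}\,. $$
With $x=\kappa^2/u$, this shows that $0<\phi'(u)=x^2M'(x)/M(x)^2\le1$. Hence every iterate $\phi^n$ is $1$-Lipschitz.

The binomial theorem gives, as $u\to\infty$,
$$ \phi(u)\,=\,u\Big(1+\frac1u+\frac{2(b-2)}{3(b-1)u^2}+O(u^{-3})\Big)^{-1}\,=\,u-1+\frac\eta u+O(u^{-2})\,. $$
Thus $a(t):=t-\eta\log t$ is almost an orbit of $\phi$: as $t\to\infty$,
\begin{equation}\label{Almost}
\phi\big(a(t+1)\big)-a(t)\,=\,\frac{\eta}{a(t+1)}-\eta\log\Big(1+\frac1t\Big)+O(t^{-2})\,=\,O\Big(\frac{\log t}{t^2}\Big)\,.
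\end{equation}
By~\eqref{Almost} and the Lipschitz bound, consecutive terms of the sequence $\phi^n(a(t+n))$ differ by $O\big((t+n)^{-2}\log(t+n)\big)$. These differences are summable. So $S(t):=\lim_n\phi^n(a(t+n))$ exists for every $t\in\R$, and
\begin{equation}\label{SAsym}
S(t)\,=\,t-\eta\log t+O\Big(\frac{\log t}{t}\Big)\qquad\text{as }t\to\infty\,.
\end{equation}
In particular $S(t)>0$ for large $t$. Whenever $S(t+1)>0$, continuity of $\phi$ gives $S(t)=\phi(S(t+1))>0$. Both the positivity and this identity therefore hold for all $t$.

Put $R(r):=\kappa^2/S(-r)$. The identity becomes $R(r+1)=M(R(r))$, and~\eqref{SAsym} becomes~\eqref{RAsym}. Finally, \eqref{Window} is equivalent to
\begin{equation}\label{Recip}
\frac{\kappa^2}{x_n}\,=\,n-\eta\log n-r+o(1)\,=\,a(n-r)+o(1)\,.
\end{equation}
Using the Lipschitz bound once more,
$$ \frac{\kappa^2}{M^n(x_n)}\,=\,\phi^n\Big(\frac{\kappa^2}{x_n}\Big)\,=\,\phi^n\big(a(n-r)\big)+o(1)\,\longrightarrow\,S(-r)\,.\qedhere $$
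\end{proof}

\section{Convergence of the centered moments}\label{SecMom}

\subsection{Recursive relations for the cumulants}

The cumulants $c_j(U)$ are determined recursively by
\begin{equation}\label{MomCum}
\E[U^k]\,=\,\sum_\pi\prod_{I\in\pi}c_{|I|}(U)\,,
\end{equation}
where $\pi$ runs over the partitions of $[k]:=\{1,\ldots,k\}$ and $I$ over the blocks of $\pi$. The cumulant $c_j$ is homogeneous of degree $j$ and additive over independent summands. Also $c_1$ is the mean and $c_2$ is the variance.

Given partitions $\pi_1,\ldots,\pi_b$ of a finite set, link two points if they share a block of some $\pi_i$. Call the tuple $(\pi_1,\ldots,\pi_b)$ \textit{connected} if the resulting graph is connected. For $m\geq 2$ define
$$ Q_m(y_2,\ldots,y_m)\,:=\,b^{1-m}\sum_{\substack{(\pi_1,\ldots,\pi_b)\\ \text{connected on }[m]}}\ \prod_{i=1}^b\prod_{I\in\pi_i}y_{|I|}\,,\qquad\text{with } y_1:=1\,. $$
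This polynomial has nonnegative coefficients.

\begin{proposition}\label{PropQ}
Let $m\ge2$.
\begin{enumerate}[(i).]
\item If $U$ has mean one and a finite $m$th moment, then $c_m(TU)=Q_m\big(c_2(U),\ldots,c_m(U)\big)$.
\item The only term of $Q_m$ of degree at most one is $b^{2-m}y_m$.
\item If $y_j$ is given weight $j-1$, then every monomial of $Q_m$ has total weight at least $m-1$. The monomial $y_2^{m-1}$ occurs.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i): Let $Z$ be a product of $b$ independent copies of $U$, and let $q_k$ be the sum of $\prod_i\prod_{I\in\pi_i}c_{|I|}(U)$ over the connected tuples on $[k]$. By~\eqref{MomCum}, $\E[Z^k]=\E[U^k]^b$ is the same sum taken over all tuples. A tuple amounts to a partition $\sigma$ of $[k]$ into connected components, together with a connected tuple on each component. Hence $\E[Z^k]=\sum_\sigma\prod_{I\in\sigma}q_{|I|}$ for $k\le m$, which means that $q_k=c_k(Z)$. Since $TU$ is the average of $b$ independent copies of $Z$, its $m$th cumulant is $b^{1-m}q_m$.

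Part (ii): The degree of a term is its number of blocks that are not singletons. A connected tuple has at least one such block. If it has exactly one, that block is $[m]$, and there are $b$ choices for the partition containing it.

Part (iii): Start from $m$ isolated points and add the blocks one at a time. A block $I$ lowers the number of components by at most $|I|-1$, and this number must fall from $m$ to $1$. To obtain $y_2^{m-1}$, put the pairs $\{1,2\},\{3,4\},\ldots$ in $\pi_1$ and the pairs $\{2,3\},\{4,5\},\ldots$ in $\pi_2$, and let all other blocks be singletons.
\end{proof}

\subsection{Iterating the recursion}

Fix $m\ge3$. Write $\mathbf c(U):=(c_2(U),\ldots,c_m(U))$ and $\mathbf Q:=(Q_2,\ldots,Q_m)$, so that $\mathbf c(TU)=\mathbf Q(\mathbf c(U))$. Equip $\R^{m-1}$ with the maximum norm. Define positive constants and boxes by
$$ K_2:=1\,,\qquad K_j:=4\,Q_j(K_2,\ldots,K_{j-1},0)\,,\qquad \mathcal B_\delta:=\big\{y\,:\,|y_j|\le K_j\delta^{j-1}\text{ for }2\le j\le m\big\}\,. $$

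\begin{lemma}\label{LemBox}
There is a $\delta_0\in(0,1]$ such that, for $0<\delta\le\delta_0$ and $3\le j\le m$, the polynomial $Q_j$ is $\frac34$-Lipschitz on $\mathcal B_\delta$ and satisfies $|Q_j|\le K_j\delta^{j-1}$ there.
\end{lemma}

\begin{proof}
By Proposition~\ref{PropQ}(ii), $\sum_i|\partial_iQ_j|$ equals $b^{2-j}\le\frac12$ at the origin. It is therefore at most $\frac34$ on $\mathcal B_{\delta_0}$ for small $\delta_0$, which gives the Lipschitz bound. For $y\in\mathcal B_\delta$, this bound and Proposition~\ref{PropQ}(iii) give
$$ |Q_j(y)|\,\le\,|Q_j(y_2,\ldots,y_{j-1},0)|+\tfrac34|y_j|\,\le\,\tfrac14K_j\delta^{j-1}+\tfrac34K_j\delta^{j-1}\,.\qedhere $$
\end{proof}

Call a sequence $(U_n)$ of nonnegative mean-one variables \textit{$r$-admissible} if $x_n=\Var(U_n)$ satisfies~\eqref{Window} and $\E[U_n^k]\to1$ for every $k\in\mathbb N$. The last condition implies $\mathbf c(U_n)\to0$. By dominated convergence, $U_n=W_0(\beta_{n,r})$ is $r$-admissible. From~\eqref{Recip} one sees that
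\begin{equation}\label{Shift}
(U_n)\text{ is $r$-admissible}\quad\Longrightarrow\quad (U_{n+1})\text{ is $(r-1)$-admissible.}
\end{equation}

\begin{theorem}\label{ThmCum}
There are functions $C_j:\R\to(0,\infty)$, $j\ge2$, such that $c_j(T^nU_n)\to C_j(r)$ for every $r$-admissible sequence. Moreover, $C_2=R$, and $C_j(r)=O(|r|^{1-j})$ as $r\to-\infty$.
\end{theorem}

\begin{proof}
The claims for $j=2$ are in Lemma~\ref{LemVar}. Fix $m\geq3$ as above, and choose $r_0$ so that $2R(r)\le\delta_0$ for all $r\le r_0$.

\vspace{.2cm}\noindent\textbf{The trajectory stays in a box.} Let $r\le r_0$, let $(U_n)$ be $r$-admissible, and put $\delta:=2R(r)$. For large $n$, both $\mathbf c(U_n)\in\mathcal B_\delta$ and $\Var(T^nU_n)\le\delta$ hold. Since $M(x)\ge x$, the second fact gives $c_2(T^kU_n)\le\delta$ for all $k\le n$. Lemma~\ref{LemBox} controls the other coordinates, so induction on $k$ shows that $\mathbf c(T^kU_n)\in\mathcal B_\delta$ for all $k\le n$. In particular,
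\begin{equation}\label{Trap}
\mathbf c(T^nU_n)\,\in\,\mathcal B_{2R(r)}\qquad\text{for all large }n\,.
\end{equation}

\noindent\textbf{There is only one limit point.} For $r\le r_0$, let $\mathcal A_r\subset\mathcal B_{\delta_0}$ be the set of all subsequential limits of $\mathbf c(T^nU_n)$, over all $r$-admissible sequences. The identity
\begin{equation}\label{Step}
\mathbf c\big(T^{n+1}U_{n+1}\big)\,=\,\mathbf Q\big(\mathbf c(T^nU_{n+1})\big)\,,
\end{equation}
together with~\eqref{Shift} and the boundedness in~\eqref{Trap}, shows that $\mathcal A_r\subset\mathbf Q(\mathcal A_{r-1})$. All points of $\mathcal A_r$ have the same first coordinate $R(r)$, and Lemma~\ref{LemBox} contracts the other coordinates. Hence, for every $k\geq1$,
$$ \diam\mathcal A_r\,\le\,\tfrac34\diam\mathcal A_{r-1}\,\le\,\cdots\,\le\,\big(\tfrac34\big)^k\diam\mathcal B_{\delta_0}\,. $$
So $\mathcal A_r$ is a single point $(C_2(r),\ldots,C_m(r))$, to which the bounded sequences $\mathbf c(T^nU_n)$ all converge. By~\eqref{Shift} and~\eqref{Step}, convergence passes from $r-1$ to $r$. It therefore holds for every real $r$, and
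\begin{equation}\label{CRec}
C_j(r)\,=\,Q_j\big(C_2(r-1),\ldots,C_j(r-1)\big)\,.
\end{equation}
The bound $C_j(r)=O(|r|^{1-j})$ follows from~\eqref{Trap} and~\eqref{RAsym}.

\vspace{.2cm}\noindent\textbf{The limits are positive.} Take $x_n$ as in~\eqref{Window}, and let $U_n$ be $x_n$ times a Poisson variable of mean $1/x_n$. Then $c_j(U_n)=x_n^{j-1}>0$, and the sequence is $r$-admissible. The $Q_j$ have nonnegative coefficients, so $C_j(r)\ge0$ for all $j$ and $r$. Since $Q_j$ contains $y_2^{j-1}$ and $C_2>0$, equation~\eqref{CRec} gives $C_j(r)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}

Centering a variable sets $c_1$ to zero and leaves the other cumulants unchanged. By~\eqref{MomCum} and Theorem~\ref{ThmCum}, the $m$th centered moment of $T^nU_n$ therefore converges, for every $r$-admissible sequence, to
\begin{equation}\label{Limit}
R^{(m)}(r)\,=\,\sum_{\substack{\pi\text{ partition of }[m]\\ \text{without singletons}}}\ \prod_{I\in\pi}C_{|I|}(r)\,\in\,(0,\infty)\,.
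\end{equation}
This applies in particular to $W_n(\beta_{n,r})$.

\vspace{.2cm}\noindent Property (I): Since $R^{(2)}=R$, this is part of Lemma~\ref{LemVar}.

\vspace{.2cm}\noindent Property (II): Let $U$ have mean one and centered moments $z_k$, and let $Z$ be the product of independent copies $U^{(1)},\ldots,U^{(b)}$. Then
$$ Z-1\,=\,\sum_{\emptyset\ne J\subset[b]}\ \prod_{j\in J}\big(U^{(j)}-1\big)\,. $$
Each term in the expansion of $\E[(Z-1)^k]$ is a product of $b$ factors taken from $z_0=1$, $z_1=0$, and $z_2,\ldots,z_k$. So $\E[(Z-1)^k]=p_k(z_2,\ldots,z_k)$ for a polynomial $p_k$ with nonnegative coefficients. Here $p_0=1$ and $p_1=0$, while for $k\ge2$ the degree of $p_k$ is exactly $b$ because $z_k^b$ occurs. By the multinomial theorem,
$$ \E\big[(TU-1)^m\big]\,=\,\frac1{b^m}\sum_{k_1+\cdots+k_b=m}\frac{m!}{k_1!\cdots k_b!}\,p_{k_1}\cdots p_{k_b}\,=:\,P_m(z_2,\ldots,z_m)\,. $$
A term is nonzero exactly when no $k_i$ equals $1$, and its degree is then $b$ times the number of nonzero $k_i$. The largest possible number is $\min(b,\lfloor m/2\rfloor)$. Nothing cancels, so $P_m$ has the stated degree. To obtain the recursion, take $U=T^nU_{n+1}$ for an $(r+1)$-admissible sequence, use~\eqref{Shift}, and let $n\to\infty$.

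\vspace{.2cm}\noindent Property (III): By Theorem~\ref{ThmCum}, a partition with $\ell$ blocks contributes $O(|r|^{\ell-m})$ to~\eqref{Limit}. If $m$ is odd, then $\ell\le\frac{m-1}2$, which is the claim. If $m$ is even, each of the $\frac{m!}{2^{m/2}(m/2)!}$ pairings contributes $R(r)^{m/2}$, and every other partition has $\ell\le\frac m2-1$. Hence
$$ R^{(m)}(r)\,=\,\frac{m!}{2^{m/2}(m/2)!}\,R(r)^{\frac m2}+O\big(|r|^{-\frac m2-1}\big)\,, $$
and inserting~\eqref{RAsym} completes the proof. \qed

\section{Convergence in law}\label{SecLaw}

\begin{proof}[Proof of Theorem~\ref{ThmLaw}]
Let $\mathcal L_r$ be the set of subsequential weak limits of the laws of $T^nU_n$, over all $r$-admissible sequences. These laws are tight, and $T$ is weakly continuous, so~\eqref{Shift} gives $\mathcal L_{r+1}\subset T\mathcal L_r$. By~\eqref{Limit} and uniform integrability, every law in $\mathcal L_r$ has mean one and centered moments $R^{(m)}(r)$. In particular, these laws share a third moment $\mu(r)$, which tends to $1$ as $r\to-\infty$.

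For $U,U'$ with laws in $\mathcal L_r$, define Zolotarev's distance
$$ \zeta(U,U')\,:=\,\sup\big\{|\E f(U)-\E f(U')|\,:\,f\in C^3(\R),\ |f'''|\le1\big\}\,. $$
It vanishes only for equal laws, as one sees by testing with sines and cosines. The variables are nonnegative and their first two moments agree, so Taylor's theorem at $0$ gives $\zeta(U,U')\le\mu(r)/3$.

Now pass from $TU$ to $TU'$ by replacing the $b^2$ inputs one at a time. Each replacement changes $G+HU$ into $G+HU'$, where $(G,H)$ is independent of $(U,U')$ and $bH$ is a product of $b-1$ other inputs. Thus $\E[H^3]=b^{-3}\mu(r)^{b-1}$. Given $(G,H)$, the third derivative of $x\mapsto f(G+Hx)$ is bounded by $H^3$. Summing over the replacements yields
$$ \zeta(TU,TU')\,\le\,b^{-1}\mu(r)^{b-1}\,\zeta(U,U')\,. $$
For all sufficiently negative $r$, it follows that $\diam_\zeta\mathcal L_r\le1$ and $\diam_\zeta\mathcal L_r\le\frac34\diam_\zeta\mathcal L_{r-1}$. Iterating shows that $\mathcal L_r$ is a single law for these $r$, and the inclusion $\mathcal L_{r+1}\subset T\mathcal L_r$ extends this to every $r$. This proves the convergence and the recursion. The normal limit follows from property (III) of Theorem~\ref{ThmMain} by the method of moments.
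\end{proof}

\appendix

\section{The explicit inverse temperature}\label{AppBeta}

Suppose that $\E[\omega^4]<\infty$, and put $\tau:=\E[\omega^3]$, $\tau':=\E[\omega^4]-3$, and $\theta:=\frac54\tau^2-\frac7{12}\tau'-\frac12$. With $\lambda(\beta):=\log\E[e^{\beta\omega}]$, Taylor's theorem gives
$$ \Var\big(W_0(\beta)\big)\,=\,e^{\lambda(2\beta)-2\lambda(\beta)}-1\,=\,\beta^2+\tau\beta^3+\Big(\frac{7\tau'}{12}+\frac12\Big)\beta^4+o(\beta^4) $$
as $\beta\searrow0$. For $d_n=O(\log n)$, it follows that
$$ \beta=\frac{\kappa}{\sqrt n}-\frac{\tau\kappa^2}{2n}+\frac{d_n}{n^{3/2}}\quad\Longrightarrow\quad \Var\big(W_0(\beta)\big)=\frac{\kappa^2}{n}+\frac{2\kappa d_n-\kappa^4\theta}{n^2}+o\Big(\frac1{n^2}\Big)\,. $$
So~\eqref{Window} holds for $d_n=\frac\kappa2(\eta\log n+r+\kappa^2\theta)+o(1)$, which is the formula in~\cite{Clark2}.

Equation~(1.8) of~\cite{Clark1} has $d_n=\kappa(\eta\log n+r)+o(1)$ instead, and this doubles the logarithmic term in~\eqref{Window}. For each $k\in\mathbb N$, the initial variance then eventually exceeds that of the window with parameter $r+k$. Since $M$ is increasing and $R(r+k)=M^k(R(r))\to\infty$, the variance of $W_n$ diverges for that choice, as claimed in Remark~\ref{RemCorr}.

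\end{document}
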